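\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ter}[thm]{Terminology}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
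\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\bG}{\mathbf G}
\newcommand{\tS}{\widetilde S}
\newcommand{\tR}{\widetilde R}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{On the $K$-theory of tori and $1$-motives over a general base}
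\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a torus over a commutative ring, split by a Galois extension with group $G$. We show that $K_*(T)$ is the direct sum of the $G$-equivariant homology of the topological mirror of $T$ and explicit Nil terms, indexed by the orbits of primitive characters. This is the full fundamental theorem of $K$-theory for non-split tori. The case of a field, where the Nil terms vanish, is due to Bai, Carmeli, Juran and Riedel. We also extend their motivic Fourier equivalence from tori over fields to all Deligne $1$-motives $M$ over all quasi-compact quasi-separated schemes $S$: the Poincar\'e biextension induces an equivalence $\KGL_S[M]\simeq\KGL_S^{M^\vee}$. For a smooth commutative algebraic group over a perfect field, the Fourier transform is an equivalence exactly when the group is connected.
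\end{abstract}

\tableofcontents

\section{Introduction}

For a commutative ring $R$, the fundamental theorem of Bass and Quillen describes the $K$-groups of the multiplicative group as
\begin{equation}\label{eq:bass}
K_q(\mathbb G_{m,R})\cong H_q(S^1;K(R))\oplus NK_q(R)\oplus NK_q(R),
\end{equation}
where $NK_q(R)$ is the kernel of the map $K_q(R[t])\to K_q(R)$ given by $t\mapsto 0$. Over a field the last two summands vanish, and Bai, Carmeli, Juran and Riedel \cite{BCJR} have extended what remains to non-split tori. We extend the whole formula, with no hypothesis on $R$. The tori in question are the following.

\begin{ter}
Let $R\to\tR$ be a Galois extension of commutative rings with finite group $G$, and let $\Lambda$ be a lattice of rank $n$ with a $G$-action. The \emph{torus with character lattice $\Lambda$} is $T=\Spec\tR[\Lambda]^G$. Over a connected base, these are all the tori that split over a finite \'etale cover.
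\end{ter}

Each ingredient of \eqref{eq:bass} has a counterpart for $T$. The first two are taken from \cite{BCJR}.
\begin{enumerate}
\item The circle becomes the \emph{topological mirror} $\fT=\Lambda_\RR/\Lambda$, a compact $G$-space.
\item The spectrum $K(R)$ becomes the genuine $G$-spectrum $K_G(R)$ with $H$-fixed points $K(\tR^H)$.
\item The two Nil terms, which belong to the characters $\pm1\in\ZZ$, become a family indexed by the $G$-orbits $[v]$ of primitive vectors $v\in\Lambda$. We write $G_v$ for the stabilizer of $v$.
\end{enumerate}

\begin{thmx}[Theorem \ref{thm:groups}]\label{thm:A}
For every commutative ring $R$, every torus $T$ as above and every $q\in\ZZ$, there is an isomorphism
\[
K_q(T)\;\cong\; H^G_q(\fT;K_G(R))\ \oplus\ \bigoplus_{[v]}\ \bigoplus_{i=0}^{n-1}\Big(NK_{q-i}(\tR)\otimes\textstyle\bigwedge^i(\Lambda/\ZZ v)\Big)^{G_v}.
\]
The first summand is included by a natural assembly map.
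\end{thmx}

For a field this is the formula of \cite[Thm.~A]{BCJR}. For trivial $G$ it is a theorem of Davis \cite{Dav}, based on work of Quinn \cite{Qui}, and that case is an input to our proof. Theorem \ref{thm:spectra} gives a corresponding splitting of spectra over any quasi-compact quasi-separated scheme. We also learn exactly when the formula of \cite{BCJR} needs no correction.

\begin{cor}[Corollary \ref{cor:criterion}]
Suppose that $G$ acts faithfully on $\Lambda\neq0$. Then $H^G_*(\fT;K_G(R))\to K_*(T)$ is bijective if and only if $NK_*(\tR)=0$.
\end{cor}

\subsection*{The motivic side}

The central result of \cite{BCJR} is a statement in the stable motivic category of a field $F$: a Fourier transform identifies the homology $\KGL_F[B\Lambda]$ of the \'etale classifying stack of $\Lambda$ with the cohomology $\KGL_F^T$. Here $\KGL$ represents homotopy $K$-theory, which has no Nil terms.

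The stack $B\Lambda$ and the torus $T$ are the simplest pair of dual $1$-motives. In general, a Deligne $1$-motive over a scheme $S$ is a homomorphism $\Lambda\to Q$ from a lattice to an extension of an abelian scheme by a torus, and we regard it as the quotient stack $M=[Q/\Lambda]$. It has a Cartier dual $M^\vee$, and $M\times M^\vee$ carries a Poincar\'e line bundle. This bundle defines a Fourier transform, and the theorem of \cite{BCJR} holds in this generality.

\begin{thmx}[Theorem \ref{thm:fourier}]\label{thm:B}
Let $S$ be a quasi-compact quasi-separated scheme and let $M$ be a Deligne $1$-motive over $S$. The Fourier transform
\[
\cF\colon\KGL_S[M]\longrightarrow\KGL_S^{M^\vee}
\]
is an equivalence of $\mathbb E_\infty$-algebras over $\KGL_S$ in $\SH(S)$.
\end{thmx}

Taking $M=B\Lambda$, we obtain \cite[Thm.~B]{BCJR} for every torus over every base, including tori that no finite cover splits. Taking for $M^\vee$ an extension of an abelian scheme by a torus, we obtain a formula for its homotopy $K$-theory. For smooth commutative groups over a perfect field, the result is as general as it can be.

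\begin{cor}[Corollary \ref{cor:groups}]
Let $\bG$ be a smooth commutative algebraic group over a perfect field, with shifted Cartier dual $\bG^\vee=\iHom(\bG,B\Gm)$. The Fourier transform $\KGL[\bG^\vee]\to\KGL^{\bG}$ is an equivalence if and only if $\bG$ is connected.
\end{cor}

Both theorems start from the observation that $\Perf(T)$ is the category of homotopy orbits for an action of the group $\Gamma=\Lambda\rtimes G$. Since $\Lambda_\RR$ is the classifying space of $\Gamma$ for proper actions, the comparison between $\fT$ and $T$ is an assembly map in the sense of Davis and L\"uck \cite{DL}. We need the following statement about such maps.

\begin{prop}[Proposition \ref{prop:assembly}]
For any $\Aff^1$-invariant localizing invariant $E$ that preserves filtered colimits, and any linear category $\cC$ with $\Gamma$-action, the assembly map
$\colim_{\Gamma/H,\ H\text{ finite}}E(\cC_{hH})\to E(\cC_{h\Gamma})$
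is an equivalence.
\end{prop}

For the homotopy $K$-theory of group rings this is a known consequence of the Farrell--Jones conjecture \cite{BL,Qui}, and that conjecture is available with categorical coefficients \cite{BKW}. We give a short geometric proof instead. It adapts the stratification of affine space used by Merkurjev and Panin \cite{MP} and in \cite[\S4.3]{BCJR}.

To prove Theorem \ref{thm:B} we apply this proposition twice, once for each of the two lattices of the pair $(M,M^\vee)$. This reduces the claim to a twisted form of Mukai's theorem \cite{Muk}. A Fourier transform for generalized $1$-motives in characteristic zero, on the level of derived categories, was constructed by Laumon \cite{Lau}.

To prove Theorem \ref{thm:A} we combine the proposition with Galois descent for Nil groups. That descent comes from the Witt vector action of Stienstra and Weibel \cite{Sti,Wei}, an idea due to van der Kallen \cite{vdK}.

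\subsection*{Outline}
Section \ref{sec:prelim} collects background on linear categories, the mirror torus and $1$-motives. Section \ref{sec:fourier} defines the Fourier transform and the twisted categories through which it factors. Section \ref{sec:assembly} proves Theorem \ref{thm:B} and the assembly statement. Section \ref{sec:nil} treats the Nil terms, proves Theorem \ref{thm:A} and gives the applications.

\subsection*{Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories, functors on perfect complexes are derived, and $K$-theory is nonconnective.
\item Base schemes are quasi-compact and quasi-separated. Galois covers are finite and need not be connected.
\item Quotient stacks are formed in the \'etale topology. A lattice over a scheme is an \'etale locally constant sheaf of finitely generated free abelian groups.
\item We write $\DD(-)=\iHom(-,\mathbf 1)$ in a closed symmetric monoidal category. A \emph{coevaluation} is a map $\mathbf 1\to X\otimes Y$ that exhibits $X$ and $Y$ as dual.
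\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

In \S\ref{ssec:cat} we recall how linear categories give rise to $\KGL$-modules. In \S\ref{ssec:mirror} we describe both $\fT$ and $B\Lambda$ as colimits over one orbit category. In \S\ref{ssec:1mot} we review $1$-motives.

\subsection{Linear categories and $\KGL$-modules}\label{ssec:cat}

Let $\Cat_S$ be the category of small idempotent complete stable $\Perf(S)$-linear categories. For $U\to S$ we put $\cC_U=\cC\otimes_{\Perf(S)}\Perf(U)$. A sequence in $\Cat_S$ is \emph{exact} if it is a cofiber sequence whose first functor is fully faithful. Tensor products preserve exact sequences, because $\Perf(S)$ is rigid.

\begin{defn}
A \emph{homotopy invariant} is a functor $E$ from $\Cat_S$ to a cocomplete stable category that preserves filtered colimits, sends exact sequences to cofiber sequences, and inverts $\cC\to\cC_{\Aff^1_S}$ for all $\cC$.
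\end{defn}

The basic example is homotopy $K$-theory $\KH$. For a scheme $X$ we abbreviate $E(\Perf(X))$ to $E(X)$.

If a group $H$ acts on $\cC$, the colimit $\cC_{hH}\in\Cat_S$ is generated by the images $\bar c$ of objects of $\cC$, and
\begin{equation}\label{eq:hom}
\hom(\bar c,\bar d)\simeq\bigoplus_{h\in H}\hom(c,hd).
\end{equation}
In particular $(-)_{hH}$ preserves exact sequences.

Let $p\colon Y\to S$ be finite \'etale. Restriction of scalars is both left and right adjoint to $p^*\colon\Cat_S\to\Cat_Y$, and we write $p_\sharp$ or $p_*$ accordingly. The counit $p_\sharp p^*\cC=\cC_Y\to\cC$ is pushforward. The unit of $p_\sharp\dashv p^*$ is the inclusion of the summand given by the diagonal of $Y\times_SY$. If $p$ is Galois with group $H$, pushforward induces
\begin{equation}\label{eq:codescent}
(\cC_Y)_{hH}\iso\cC .
\end{equation}
Indeed, it suffices to treat $\cC=\Perf(S)$. After Ind-completing and passing to right adjoints, this case is Galois descent for quasi-coherent sheaves. It follows that $p^*$ is conservative for a Galois cover.

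Write $\cM(S)$ for the category of $\KGL_S$-modules in $\SH(S)$. A presheaf of spaces $N$ on $\Sm_S$ has homology $\KGL[N]=\KGL_S\otimes\Sigma^\infty_+N$ and cohomology $\KGL^N=\DD\KGL[N]$. By \cite[Prop.~3.2]{Hoy}, see also \cite[\S2.2]{BCJR}, the category $\cM(S)$ is the full subcategory of presheaves of $\KH$-modules on $\Sm_S$ consisting of the $\Aff^1$-invariant, Bott periodic Nisnevich sheaves. This subcategory is closed under limits and colimits, and the reflection onto it is symmetric monoidal. Nisnevich descent and the projective bundle formula hold for localizing invariants, so
\[
\cK\colon\Cat_S\longrightarrow\cM(S),\qquad \cK(\cC)(U)=\KH(\cC_U)
\]
is a lax symmetric monoidal homotopy invariant. By inspection, $\cK$ commutes with \'etale pullback and with $p_*$ for finite \'etale $p$, and
\begin{equation}\label{eq:ihom}
\iHom(\KGL[U],\cK(\cC))\simeq\cK(\cC_U)\qquad\text{for }U\in\Sm_S .
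\end{equation}

We use Atiyah duality in the following form \cite{KR}, \cite[\S2.1]{BCJR}. The object $\KGL[P]$ is dualizable for $P$ smooth and proper, and for finite \'etale $p$ the map $p_\sharp\to p_*$ defined by the diagonal is an equivalence. Call $\cD\in\Cat_S$ \emph{geometric} if it is a retract of $\Perf(P)$ for a smooth proper $S$-scheme $P$. Geometric categories are dualizable and closed under tensor products.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item For finite \'etale $p$, the exchange map $p_\sharp\cK(\cC)\to\cK(p_\sharp\cC)$ is an equivalence.
\item If $\cD$ is geometric, then $\cK(\cD)\otimes\cK(\cC)\iso\cK(\cD\otimes\cC)$ for all $\cC$. Hence $\cK$ sends coevaluations between geometric categories to coevaluations.
\end{enumerate}
\end{lem}
\begin{proof}
The target in (1) is $p_*\cK(\cC)$, and the map is adjoint to the inclusion of the diagonal summand in $p^*p_*\cK(\cC)$. It is therefore the equivalence $p_\sharp\to p_*$. In (2) we may take $\cD=\Perf(P)$. The claim then follows from \eqref{eq:ihom} and the dualizability of $\KGL[P]$.
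\end{proof}

\subsection{The mirror torus and the orbit category}\label{ssec:mirror}

Fix a Galois cover $\tS\to S$ with group $G$ and a $G$-lattice $\Lambda$. We also write $\Lambda$ for the associated lattice over $S$, and we put $T=\iHom(\Lambda,\Gm)$. Let $\Gamma=\Lambda\rtimes G$ act on $\tS$ through $G$, so that $B\Lambda=[\tS/\Gamma]$.

Let $\cJ$ be the category of transitive $\Gamma$-sets with finite stabilizers. A finite subgroup $H\subset\Gamma$ injects into $G$, so it acts freely on $\tS$. Thus each $j=\Gamma/H\in\cJ$ gives a finite \'etale scheme with a point of $B\Lambda$,
\[
Y_j=(\tS\times j)/\Gamma=\tS/H,\qquad p_j\colon Y_j\to S,\qquad x_j\colon Y_j\to B\Lambda .
\]

\begin{lem}\label{lem:J}
\begin{enumerate}
\item Exact functors between bicomplete stable categories preserve colimits over $\cJ$ and limits over $\cJ^\op$.
\item For a functor $F$ from finite \'etale $S$-schemes to a cocomplete category, we have
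$\colim_{j}F(Y_j)\simeq\int^{G/H}\fT^H\otimes F(\tS/H)$.
\item The map $\colim_jY_j\to B\Lambda$ is an equivalence of Nisnevich sheaves on $\Sm_S$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Gamma$ acts on $\Lambda_\RR$ with finite stabilizers, and each finite subgroup fixes a nonempty affine subspace. So $\Lambda_\RR$ represents the terminal presheaf on $\cJ$. A finite equivariant cell structure on $\fT$ lifts to $\Lambda_\RR$, and so the terminal presheaf is a finite colimit of representables. This proves (1). The functor $j\mapsto Y_j$ factors through $j\mapsto\Lambda\backslash j$. The colimit preserving extension of the latter sends $\Lambda_\RR$ to $\fT$, which proves (2).

For (3), let $c$ be the colimit preserving extension of $j\mapsto Y_j$ to presheaves on $\cJ$. Let $Z=\coprod_H\Gamma/H$, with $H$ running over the finite subgroups. The realization of $Z^{\bullet+1}$ is the terminal presheaf, and $c(Z^{\bullet+1})=(\tS\times Z^{\bullet+1})/\Gamma$ is the \v Cech nerve of $c(Z)\to B\Lambda$. It therefore suffices to show that this last map is Nisnevich locally surjective.

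A point of $B\Lambda$ over $U$ is a $\Gamma$-torsor $P\to U$ with an equivariant map to $\tS$. Over the henselization at a point of $U$, a connected Galois cover trivializes $P$. There $P/H$ has a section for some finite $H$. The section spreads out to a Nisnevich neighborhood, on which it provides a lift to $\tS/H$.
\end{proof}

For $F=K$, made covariant by transfers, the coend in (2) is $(\fT_+\otimes K_G(S))^G$. Its homotopy groups are $H^G_*(\fT;K_G(S))$.

Put $\Cat(\cJ)=\lim_{j}\Cat_{Y_j}$ and $\cM(\cJ)=\lim_j\cM(Y_j)$, the limits being taken along pullbacks. In both cases the pullback $\pi^*$ from $S$ has adjoints
\[
\pi_\sharp X=\colim_jp_{j\sharp}X_j,\qquad \pi_*X=\lim_jp_{j*}X_j .
\]
On $\cM(\cJ)$ the projection formula gives $\DD\pi_\sharp\simeq\pi_*\DD$. We apply $\cK$ to objects of $\Cat(\cJ)$ componentwise.

\begin{rem}\label{rem:kan}
For $\cC\in\Cat(\cJ)$, let $\cC_0\in\Cat_S$ be the value of $j\mapsto p_{j\sharp}\cC_j$ on the free orbit, with its $\Gamma$-action. By \eqref{eq:codescent} for the covers $\tS\to\tS/H$, this diagram is the left Kan extension of $\cC_0$ along $B\Gamma\subset\cJ$. In other words it is $\Gamma/H\mapsto(\cC_0)_{hH}$, and $\pi_\sharp\cC\simeq(\cC_0)_{h\Gamma}$.
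\end{rem}

\subsection{$1$-motives}\label{ssec:1mot}

We use the symmetric description of a $1$-motive and its dual, from \cite[10.2.14]{Del} and, over a general base, \cite[2.4.1]{Ray}. It consists of
\begin{itemize}
\item dual abelian schemes $A,A'$ with Poincar\'e biextension $\cP$,
\item lattices $\Lambda,\Lambda'$ with homomorphisms $f\colon\Lambda\to A$ and $f'\colon\Lambda'\to A'$,
\item a trivialization $\psi$ of the biextension $(f\times f')^*\cP$.
\end{itemize}
Let $T,T'$ be the tori with character lattices $\Lambda,\Lambda'$. Let $Q'$ classify pairs $(a',\tau')$, where $a'\in A'$ and $\tau'$ splits the extension $\lambda\mapsto\cP_{f\lambda,a'}$ of $\Lambda$ by $\Gm$. Then $Q'$ is an extension of $A'$ by $T$. Symmetrically, pairs $(a,\tau)$ form an extension $Q$ of $A$ by $T'$. The trivialization $\psi$ lifts $f$ and $f'$ to $Q$ and $Q'$, and
\[
M=[Q/\Lambda],\qquad M^\vee=[Q'/\Lambda'] .
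\]

Pull $\cP$ back to $Q\times Q'$. An element $\lambda\in\Lambda$ acts on this bundle by multiplication with $\tau'(\lambda)$ in the first partial group law. An element $\lambda'\in\Lambda'$ acts by multiplication with $\tau(\lambda')$ in the second. The two actions commute, by the interchange law of a biextension. The resulting line bundle on $M\times M^\vee$ is the Poincar\'e biextension, again denoted $\cP$.

Being a pullback from $A\times A'$, the bundle on $Q\times Q'$ also carries an action of $T'\times T$. Since $t\in T$ rescales $\tau'(\lambda)$ by $\lambda(t)$ and does not change $\tau$, we have
\begin{equation}\label{eq:heis}
\lambda\circ t\circ\lambda^{-1}=\lambda(t)\cdot t,\qquad\lambda'\circ t'\circ\lambda'^{-1}=\lambda'(t')\cdot t' ,
\end{equation}
while $\Lambda$ and $T$ commute with $\Lambda'$ and $T'$.

\section{The Fourier transform for $1$-motives}\label{sec:fourier}

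We define the transform in \S\ref{ssec:def}. In \S\ref{ssec:twisted} we attach a twisted category to each point of $B\Lambda$, and in \S\ref{ssec:dual} we prove two duality statements.

\subsection{Construction}\label{ssec:def}

\begin{cons}
Let $M,M'$ be commutative group stacks over $S$, and let $\cP$ be a biextension of $(M,M')$ by $\Gm$. For $U\in\Sm_S$, the composite
\[
M(U)\longrightarrow\mathrm{Pic}(U\times M')\longrightarrow\Omega^\infty\KGL^{M'}(U),\qquad m\mapsto[\cP_m],
\]
is a map of $\mathbb E_\infty$-monoids, for the multiplicative structure on the target. It is natural in $U$. By adjunction it defines a map of $\mathbb E_\infty$-algebras in $\cM(S)$, the \emph{Fourier transform}
\[
\cF\colon\KGL[M]\longrightarrow\KGL^{M'} .
\]
\end{cons}

The construction commutes with \'etale base change. For $(M,M')=(B\Lambda,T)$ over a field it recovers the transform of \cite[\S3.3]{BCJR}, up to the sign convention for the pairing. Indeed, a map out of $\KGL[M]$ is determined by its restriction to $M$, and their map also restricts to $m\mapsto[\cP_m]$.

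\subsection{Twisted equivariant complexes}\label{ssec:twisted}

The lattice $\Lambda$ acts on the group $T\times\Gm$ by $\lambda(t,c)=(t,\lambda(t)c)$. Twisting by a torsor $x\in B\Lambda(U)$ gives a central extension $\widehat T_x$ of $T_U$ by $\Gm$. Below, $x$ is always trivialized by a Galois cover of $U$.

\begin{defn}
Let $X\to\bar X$ be a $T$-torsor of $U$-schemes. We write $\Perf^x(X)\in\Cat_U$ for the category of $\widehat T_x$-equivariant perfect complexes on $X$ on which the central $\Gm$ has weight one. We write $u\colon\Perf^x(X)\to\Perf(X)$ for the forgetful functor.
\end{defn}

This is the category of twisted perfect complexes for the $\Gm$-gerbe $[X/\widehat T_x]\to\bar X$. A trivialization of $x$ identifies it with $\Perf(\bar X)$. Pushing forward a twisted line bundle from a Galois cover gives a twisted vector bundle $V$ of positive rank on $\bar X$. So $\Perf^x(X)$ is the category of perfect modules over the Azumaya algebra $\mathrm{End}(V)$. In particular its formation commutes with flat base change and with products.

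The category $\Perf^x(X)$ is also a retract of $\Perf(\PP(V))$, where $r\colon\PP(V)\to\bar X$ is the Severi--Brauer scheme. The two functors are $r^*(-)\otimes\cO(1)$ and $r_*(-\otimes\cO(-1))$, for the appropriately twisted $\cO(1)$. Hence $\Perf^x(X)$ is geometric if $\bar X$ is smooth and proper over $U$.

In the setting of \S\ref{ssec:mirror}, a $T$-torsor $X\to\bar X$ of $S$-schemes now gives an object
\[
\cC_X=\big(\Perf^{x_j}(X\times_SY_j)\big)_{j}\in\Cat(\cJ),\qquad\text{with a map}\quad u\colon\cC_X\to\pi^*\Perf(X).
\]

\begin{lem}\label{lem:orbits}
The adjoint $\pi_\sharp\cC_X\to\Perf(X)$ of $u$ is an equivalence.
\end{lem}
\begin{proof}
Let $g\colon X_{\tS}\to\bar X_{\tS}$ be the projection, and let $g_*\cO=\bigoplus_\lambda L_\lambda$ be the weight decomposition. We have $(\cC_X)_0=\Perf(\bar X_{\tS})$, on which $\Lambda$ acts by tensoring with the line bundles $L_\lambda$. By \eqref{eq:hom}, pullback along $g$ induces a fully faithful functor
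\[
\Perf(\bar X_{\tS})_{h\Lambda}\to\Perf(X_{\tS}).
\]
Its image generates because $g$ is affine, so it is an equivalence. Now take $G$-orbits, and use \eqref{eq:codescent} and Remark \ref{rem:kan}.
\end{proof}

For $X=T$, restriction to the unit section identifies $\cC_T$ with the unit $(\Perf(Y_j))_j$. In this case $(\cC_T)_0=\Perf(\tS)$, with $\Gamma$ acting through $G$, and
\begin{equation}\label{eq:PerfT}
\Perf(T_{\tS})\simeq\Perf(\tS)_{h\Lambda},\qquad\Perf(T)\simeq\Perf(\tS)_{h\Gamma}.
\end{equation}

\subsection{Two duality statements}\label{ssec:dual}

Let $M$ be a $1$-motive as in \S\ref{ssec:1mot}. Let $x\in B\Lambda(U)$ and $y\in B\Lambda'(U)$ be trivialized by a Galois cover. Put
\[
Q_x=M\times_{B\Lambda}U,\qquad Q'_y=M^\vee\times_{B\Lambda'}U .
\]
Then $Q_x$ is a $T'$-torsor over an $A$-torsor $A_x$. The class of $x$ is killed by the degree $m$ of the cover, so multiplication by $m$ gives a finite map $A_x\to A_U$. Thus $A_x$ is a smooth proper $U$-scheme, and $Q_x$ is a smooth $U$-scheme. The same applies to $Q'_y\to A'_y$.

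\begin{lem}\label{lem:mukai}
The restriction of $\cP$ to $Q_x\times_UQ'_y$ lifts, compatibly with base change in $(U,x,y)$, to an object
\[
\cP_{x,y}\in\Perf^y(Q_x)\otimes_{\Perf(U)}\Perf^x(Q'_y).
\]
This object is a coevaluation in $\Cat_U$.
\end{lem}
\begin{proof}
The restriction is the twist by $(x,y)$ of the bundle $\cP$ on $Q\times Q'$. By \eqref{eq:heis} it carries commuting actions of $\widehat T'_y$ and $\widehat T_x$, each of weight one. This defines $\cP_{x,y}$.

Both categories are geometric and hence dualizable. We must show that the induced functor $\DD\Perf^y(Q_x)\to\Perf^x(Q'_y)$ is an equivalence. By \eqref{eq:codescent} we may check this on a Galois cover trivializing $x$ and $y$. There the functor is the Fourier--Mukai transform $\Perf(A)\to\Perf(A')$. It is an equivalence for every abelian scheme, by \cite[Thm.~1.1]{Muk} and noetherian approximation.
\end{proof}

\begin{lem}\label{lem:dualizable}
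Let $T$ be as in \S\ref{ssec:mirror}, and let $X\to\bar X$ be a $T$-torsor with $\bar X$ smooth and proper over $S$. Then $\KGL[X]$ is dualizable.
\end{lem}
\begin{proof}
By \cite{CHS}, the dual lattice of $\Lambda$ carries a smooth projective $G$-invariant fan. Pass to its barycentric subdivision, which has the same properties. Its rays correspond to the nonzero cones of the original fan, and two rays coming from cones of equal dimension never span a cone. So the toric boundary is a union of $G$-stable smooth divisors $D_1,\dots,D_n$ with normal crossings, where $D_i$ collects the rays coming from cones of dimension $i$.

Descend this projective toric scheme to $S$ and twist it by the torsor $X$. This presents $X$ as the complement of $n$ divisors in a smooth proper $S$-scheme, with all intersections of the divisors smooth over $S$. For a smooth divisor $D$ in a smooth scheme $U$, purity and Bott periodicity give a cofiber sequence
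\[
\KGL[U\setminus D]\to\KGL[U]\to\KGL[D].
\]
The lemma follows by induction on the number of divisors.
\end{proof}

\section{Assembly for virtually abelian groups}\label{sec:assembly}

In \S\ref{ssec:gluing} we state the assembly result and deduce Theorem \ref{thm:B} from it. Its proof follows in \S\ref{ssec:strat}.

\subsection{From assembly to Fourier duality}\label{ssec:gluing}

\begin{prop}\label{prop:assembly}
Let $G$ be a finite group, $\Lambda$ a $G$-lattice and $\Gamma=\Lambda\rtimes G$. For every homotopy invariant $E$ and every $\cC\in\Cat_S$ with $\Gamma$-action, the assembly map
\[
\colim_{\Gamma/H\in\cJ}E(\cC_{hH})\longrightarrow E(\cC_{h\Gamma})
\]
is an equivalence.
\end{prop}

Granting this for the moment, we can compute the homotopy invariants of any torsor.

\begin{cor}\label{cor:torsor}
In the setting of \S\ref{ssec:mirror}, let $X\to\bar X$ be a $T$-torsor. For every homotopy invariant $E$ we have
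\[
\colim_{j\in\cJ}E\big(\Perf^{x_j}(X\times_SY_j)\big)\iso E(X).
\]
Moreover, if $X$ is smooth over $S$, then $u$ induces an equivalence $\alpha_X\colon\pi_\sharp\cK(\cC_X)\to\KGL^X$.
\end{cor}
\begin{proof}
By Remark \ref{rem:kan} and Lemma \ref{lem:orbits}, the first map is the assembly map for $(\cC_X)_0$. By Lemma \ref{lem:K}(1), the map $\alpha_X$ is the case $E=\cK$.
\end{proof}

\begin{thm}\label{thm:fourier}
For every $1$-motive $M$ over $S$, the Fourier transform $\cF\colon\KGL[M]\to\KGL^{M^\vee}$ is an equivalence.
\end{thm}
\begin{proof}
The claim is Nisnevich local on $S$. Over a henselian local ring every lattice is split by a Galois cover, and such a splitting spreads out. So we may assume that $\Lambda$ and $\Lambda'$ come from $G$-lattices and a $G$-Galois cover. We use the notation of \S\ref{ssec:mirror} for $\Lambda$, and we write $\cJ'$, $\pi'$ and $y_k\colon Y'_k\to B\Lambda'$ for its analogues for $\Lambda'$. Put $Q_j=Q_{x_j}$ and $Q'_k=Q'_{y_k}$.

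\emph{Step 1: assembly for $\Lambda$.} Colimits of Nisnevich sheaves are universal. So Lemma \ref{lem:J}(3) gives $M\simeq\colim_jQ_j$ and $M^\vee\simeq\colim_kQ'_k$, and therefore
\[
\KGL[M]\simeq\pi_\sharp\KGL[Q_\bullet],\qquad\KGL^{M^\vee}\simeq\lim_k\KGL^{Q'_k}.
\]
Here $\KGL[Q_\bullet]\in\cM(\cJ)$ has components $\KGL_{Y_j}[Q_j]$.

Each $Q'_k$ is a $T$-torsor over $A'_{y_k}$, naturally in $k$. By Lemma \ref{lem:mukai}, the restriction of $\cP$ to $Q_j\times_SQ'_k$ lifts along $u$ to an object of $(\cC_{Q'_k})_j\otimes_{\Perf(Y_j)}\Perf(Q_j)$. These lifts are compatible with pullback in $j$ and $k$. Their classes define a map
\[
\phi\colon\KGL[Q_\bullet]\longrightarrow\lim_k\cK(\cC_{Q'_k})\qquad\text{in }\cM(\cJ),
\]
and $\cF$ factors as
\[
\pi_\sharp\KGL[Q_\bullet]\xrightarrow{\ \pi_\sharp\phi\ }\pi_\sharp\lim_k\cK(\cC_{Q'_k})\longrightarrow\lim_k\pi_\sharp\cK(\cC_{Q'_k})\xrightarrow{\ \lim\alpha\ }\lim_k\KGL^{Q'_k}.
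\]
The second map is an equivalence by Lemma \ref{lem:J}(1), and the third by Corollary \ref{cor:torsor}. It remains to show that each component $\phi_j$ is an equivalence.

\emph{Step 2: assembly for $\Lambda'$.} Fix $j$, replace $S$ by $Y_j$, and put $x=x_j$. Consider the two objects of $\Cat(\cJ')$ given by
\[
\cD=\big(\Perf^x(Q'_k)\big)_k,\qquad\cE=\cC_{Q_x}=\big(\Perf^{y_k}(Q_x\times_SY'_k)\big)_k .
\]
Then $\phi_j$ is a map $\KGL[Q_x]\to\pi'_*\cK(\cD)$. The objects $\cP_{x,y_k}$ form a map $\mathbf 1\to\cE\otimes\cD$. By Lemmas \ref{lem:mukai} and \ref{lem:K}(2), its image
\[
c\colon\mathbf 1\to\cK(\cE)\otimes\cK(\cD)
\]
is a coevaluation in $\cM(\cJ')$. It identifies $\DD\cK(\cE)$ with $\cK(\cD)$.

We claim that $\phi_j$ is the composite
\begin{equation}\label{eq:transpose}
\KGL[Q_x]\longrightarrow\DD\KGL^{Q_x}\xrightarrow{\ \DD\alpha_{Q_x}\ }\DD\pi'_\sharp\cK(\cE)\simeq\pi'_*\DD\cK(\cE)\simeq\pi'_*\cK(\cD).
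\end{equation}
Since $\cK(\cD)$ is dualizable, maps $\KGL[Q_x]\to\pi'_*\cK(\cD)$ correspond to maps $\mathbf 1\to\pi'^*\KGL^{Q_x}\otimes\cK(\cD)$. The composite \eqref{eq:transpose} corresponds to $(\cK(u)\otimes\id)\circ c$, because $\alpha_{Q_x}$ is adjoint to $\cK(u)$. So does $\phi_j$, because it is defined by the objects $(u\otimes\id)(\cP_{x,y_k})$. This proves the claim.

The first map in \eqref{eq:transpose} is an equivalence by Lemma \ref{lem:dualizable}, and the second by Corollary \ref{cor:torsor}, both applied to $T'$.
\end{proof}

For $M=B\Lambda$ the proof identifies $\cF$ with $\alpha_T$. On global sections, $\cF$ is therefore the assembly map $H^G_*(\fT;\KH_G(S))\to\KH_*(T)$.

\subsection{Proof of the assembly statement}\label{ssec:strat}

Fix a homotopy invariant $E$. For a group $L$ acting on $\cC\in\Cat_S$ and an $L$-set $Z$, put
\[
E_\cC(Z)=E\Big(\big(\textstyle\bigoplus_Z\cC\big)_{hL}\Big).
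\]
This functor preserves coproducts and sends $L/H$ to $E(\cC_{hH})$. Extend it from orbits to genuine $L$-spaces by colimits. Let $\underline EL$ be the classifying space for the family of finite subgroups, and put
\[
\Phi_L(\cC)=\cofib\big(E_\cC(\underline EL)\to E_\cC(*)\big).
\]
We have to show that $\Phi_\Gamma=0$. Note that $\Phi_L=0$ if $L$ is finite.

A \emph{homotopy} between two equivariant functors $\cB\to\cB'$ is an equivariant functor $\cB\to\cB'\otimes\Perf(\Aff^1)$ that restricts to them at $0$ and $1$.

\begin{lem}\label{lem:formal}
The functor $\Phi_L$ sends exact sequences to cofiber sequences and inverts homotopy equivalences. For a subgroup $L'\subset L$ we have $\Phi_L(\Ind_{L'}^L\cB)\simeq\Phi_{L'}(\cB)$.
\end{lem}
\begin{proof}
The functors $(-)_{hH}$ preserve exact sequences and commute with $-\otimes\Perf(\Aff^1)$. This gives the first sentence. For the second, we have $E_{\Ind\cB}(Z)\simeq E_\cB(Z|_{L'})$ naturally in the $L$-set $Z$. The same then holds for $L$-spaces, because restriction preserves colimits. Finally, $\underline EL$ restricts to $\underline EL'$.
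\end{proof}

Let $I$ be a finite $G$-set and let $W=\Gm^I$, over $\Spec\ZZ$. Suppose that $U\subset\Aff^I$ is open, that $Z\subset U$ is closed, and that both are stable under $W\rtimes G$. Then $\ZZ^I\rtimes G$ acts on the category $\Perf_Z[U/W]$ of perfect complexes supported on $Z$. The group $\ZZ^I$ acts by twisting with characters, and $G$ acts by permuting coordinates. These stacks are regular and noetherian, so their perfect complexes are the bounded coherent complexes.

\begin{lem}\label{lem:scaling}
Let $p\colon[\Aff^I/W]\to BW$ be the projection and $i$ its zero section. The functors
\[
p^*\colon\Perf(BW)\to\Perf[\Aff^I/W],\qquad i_*\colon\Perf(BW)\to\Perf_0[\Aff^I/W]
\]
are $(\ZZ^I\rtimes G)$-equivariant homotopy equivalences.
\end{lem}
\begin{proof}
We have $i^*p^*\simeq\id$ and $p_*i_*\simeq\id$. Let $h$ be the $(W\rtimes G)$-equivariant endomorphism $(a,s)\mapsto(sa,s)$ of $\Aff^I\times\Aff^1$, and let $\mathrm{pr}$ be the first projection. Pullback along these maps is $(\ZZ^I\rtimes G)$-equivariant, and so is its right adjoint. The functor $h^*\mathrm{pr}^*$ is a homotopy from $p^*i^*$ to the identity.

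The category $\Perf_0[\Aff^I/W]$ is generated by the objects $i_*\cO(\lambda)$ for $\lambda\in\ZZ^I$, and $h$ is the identity on $0\times\Aff^1$. So $h_*\mathrm{pr}^*$ maps this category into $\Perf_0[\Aff^I/W]\otimes\Perf(\Aff^1)$. The source and target of $h$ are flat over $\Aff^1$, so $h_*$ commutes with restriction to $s=0$ and $s=1$. Thus $h_*\mathrm{pr}^*$ is a homotopy from $i_*p_*$ to the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:assembly}]
By Lemma \ref{lem:formal}, the vanishing of $\Phi_L$ passes to subgroups of $L$. The lattice $\Lambda$ embeds equivariantly in the permutation lattice $\ZZ[G]\otimes\Lambda$. So we may assume that $\Gamma=\ZZ^I\rtimes G$ for a finite $G$-set $I$. We argue by induction on $n=|I|$, for all finite groups $G$ at once. The case $n=0$ is clear.

Call a $\ZZ$-linear category $\cB$ with $\Gamma$-action \emph{negligible} if $\Phi_\Gamma(\cC\otimes_\ZZ\cB)=0$ for all $\cC$. By Lemma \ref{lem:formal}, this property is invariant under homotopy equivalence and satisfies two-out-of-three in exact sequences. Since $\cC\otimes\Ind\cB\simeq\Ind(\cC\otimes\cB)$, it holds for categories induced from a subgroup $L$ with $\Phi_L=0$. We must show that $\Perf(\ZZ)$, with the trivial action, is negligible.

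Let $U_k\subset\Aff^I$ be the open set of points with at least $k$ invertible coordinates. Then $U_0=\Aff^I$, and $U_n=W$, so that $\Perf[U_n/W]=\Perf(\ZZ)$. With $Z_k=U_k\setminus U_{k+1}$, we have equivariant exact sequences
\[
\Perf_{Z_k}[U_k/W]\longrightarrow\Perf[U_k/W]\longrightarrow\Perf[U_{k+1}/W],\qquad0\le k<n .
\]
By Lemma \ref{lem:scaling}, the category $\Perf[U_0/W]$ is homotopy equivalent to
\[
\Perf(BW)=\bigoplus_{\ZZ^I}\Perf(\ZZ)=\Ind_G^\Gamma\Perf(\ZZ),
\]
so it is negligible. It remains to treat the left hand terms.

The closed set $Z_k$ is the disjoint union of the sets $\Gm^J\times0$ for $J\subset I$ with $|J|=k$. By excision,
\[
\Perf_{Z_k}[U_k/W]\simeq\bigoplus_{|J|=k}\Perf_0\big[\Aff^{I\setminus J}/\Gm^{I\setminus J}\big].
\]
The group $\Gamma$ permutes these summands. The summand of $J$ has stabilizer $\ZZ^I\rtimes G_J$, which acts through $\ZZ^{I\setminus J}\rtimes G_J$. By Lemma \ref{lem:scaling}, this summand is homotopy equivalent to $\Perf(B\Gm^{I\setminus J})$, which is induced from $\ZZ^J\rtimes G_J$. So $\Perf_{Z_k}[U_k/W]$ is homotopy equivalent to a finite sum of categories induced from groups $\ZZ^J\rtimes G_J$ with $|J|<n$. By the inductive hypothesis it is negligible.
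\end{proof}

\section{The fundamental theorem via the topological mirror}\label{sec:nil}

We return to the setting of \S\ref{ssec:mirror}, and now consider $K$-theory itself. By \eqref{eq:PerfT} and Lemma \ref{lem:J}(2), the assembly map takes the form
\begin{equation}\label{eq:alpha}
(\fT_+\otimes K_G(S))^G\simeq\colim_{j\in\cJ}K(Y_j)\longrightarrow K(T).
\end{equation}
In \S\ref{ssec:descent} we express its cofiber in terms of the split torus $T_{\tS}$. We split off this cofiber in \S\ref{ssec:split} and compute its homotopy groups in \S\ref{ssec:groups}. Applications follow in \S\ref{ssec:app}.

\subsection{Galois descent for Nil terms}\label{ssec:descent}

Call a module over a finite group $H$ \emph{weakly projective} if it has an additive endomorphism $\theta$ with $\sum_hh\theta h^{-1}=\id$. Such a module is a summand of an induced module. Hence its higher homology vanishes, and the norm identifies its coinvariants with its invariants. The class of these modules is closed under summands and under tensoring with arbitrary $H$-modules.

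The next lemma is a form of van der Kallen's descent theorem \cite{vdK}. We include the proof for the case we need.

\begin{lem}\label{lem:witt}
Let $A\to\widetilde A$ be an $H$-Galois extension of commutative rings. For every $q$, the $H$-module $NK_q(\widetilde A)$ is weakly projective, and the transfer induces an isomorphism $NK_q(\widetilde A)_H\to NK_q(A)$.
\end{lem}
\begin{proof}
The group $NK_q(A)$ is a summand of $NK_{q+1}(A[s^{\pm1}])$, naturally in $\Perf(A)$. So we may assume $q\ge1$.

We recall the following from \cite{Sti,Wei}. The group $NK_q(A)$ is the reduced $K_{q-1}$ of nilpotent endomorphisms of finitely generated projective modules. Tensor product makes it a module over the reduced Grothendieck ring $\mathrm{End}_0(A)$ of all endomorphisms. The map $f\mapsto\det(1-tf)$ embeds $\mathrm{End}_0(A)$ densely in the ring of big Witt vectors $W(A)=1+tA[[t]]$. The action extends to an action of $W(A)$ in which every element has open annihilator.

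Restriction of scalars induces the norm of power series, which we write additively as $\tr\colon W(\widetilde A)\to W(A)$. The projection formula
\[
\tr(w\cdot\res z)=\tr(w)\cdot z
\]
holds for $w\in\mathrm{End}_0(\widetilde A)$, because it holds for modules. By continuity it holds for all $w\in W(\widetilde A)$. On the graded pieces of the $t$-adic filtration, $\tr$ is the trace $\widetilde A\to A$, which is surjective. So there is a $w$ whose trace is the unit of $W(A)$.

Since $\sum_hh(w)=\res\tr(w)=1$, multiplication by $w$ shows that $NK_q(\widetilde A)$ is weakly projective. The projection formula shows that the transfer is surjective. It is injective on coinvariants, because $\res\circ\tr$ is the norm.
\end{proof}

Write $C$ for the cofiber of \eqref{eq:alpha}. Write $C_0$ for the cofiber of $K(\tS)_{h\Lambda}\to K(T_{\tS})$, with its $G$-action.

\begin{prop}\label{prop:borel}
Transfer induces an equivalence $(C_0)_{hG}\iso C$.
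\end{prop}
\begin{proof}
Let $\cN$ be the fiber of $K\to\KH$. We first show that $\cN(\widetilde X)_{hH}\simeq\cN(X)$ for every $H$-Galois cover $\widetilde X\to X$. Both sides satisfy Mayer--Vietoris in $X$, so we may take $X$ affine. The spectrum $\Sigma\cN(X)$ is the realization of $K(X\times\Delta^\bullet)/K(X)$. Each term has a finite filtration, natural in $\Perf(X)$, with quotients $NK(X\times\Aff^i)$. So it suffices to prove the statement for $NK$. There it follows from Lemma \ref{lem:witt} and the homotopy orbit spectral sequence.

For any functor $E$ from $\Cat_S$ to spectra, \eqref{eq:PerfT} gives a square
\[
\begin{tikzcd}
E(\tS)_{h\Gamma}\ar[r]\ar[d]&E(T_{\tS})_{hG}\ar[d]\\
\colim_{j}E(Y_j)\ar[r]&E(T).
\end{tikzcd}
\]
For $E=\KH$ the horizontal maps are equivalences, by Proposition \ref{prop:assembly} for $\Lambda$ and for $\Gamma$. For $E=\cN$ the vertical maps are equivalences. Indeed, the first paragraph applies to $T_{\tS}\to T$, and it shows that $j\mapsto\cN(Y_j)$ is left Kan extended from $B\Gamma$. The square is therefore a pushout for $E=K$, which is the claim.
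\end{proof}

\subsection{The splitting of spectra}\label{ssec:split}

A \emph{line} is a maximal infinite cyclic subgroup $\ell\subset\Lambda$. Let $G_\ell$ be its stabilizer, put $\Gamma_\ell=\Lambda\rtimes G_\ell$, and let $T_\ell\cong\mathbb G_{m,\tS}$ be the split torus with character lattice $\ell$. Since $\Perf(T_\ell)=\Perf(\tS)_{h\ell}$, the group $\Gamma_\ell/\ell$ acts on the cofiber sequence
\begin{equation}\label{eq:line}
K(\tS)\otimes B\ell_+\xrightarrow{\ a\ }K(T_\ell)\longrightarrow\Nil(\ell).
\end{equation}
The classical fundamental theorem \cite{TT} gives $\Nil(\ell)\simeq NK(\tS)\oplus NK(\tS)$, with one summand for each generator of $\ell$. We use the following computation for split tori.

\begin{thm}[Quinn \cite{Qui}, Davis {\cite[Thm.~1 and its proof]{Dav}}]\label{thm:QD}
The inclusions $\ell\subset\Lambda$ induce an equivalence $\bigoplus_\ell\Nil(\ell)_{h(\Lambda/\ell)}\iso C_0$.
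\end{thm}

In more detail, Quinn proves that the $K$-theoretic assembly map of $\Lambda$ for the family of cyclic subgroups is an equivalence, for any coefficient ring. The classifying space of this family is the homotopy pushout of $E\Lambda\leftarrow\coprod_\ell E\Lambda\to\coprod_\ell E(\Lambda/\ell)$. This gives the statement for affine $\tS$, and Mayer--Vietoris gives it in general.

The next lemma is a direct argument, in our situation, for a splitting of the kind proved in \cite{Bar,LS} for rings and additive categories.

\begin{lem}\label{lem:split}
The sequence \eqref{eq:line} splits $\Gamma_\ell/\ell$-equivariantly.
\end{lem}
\begin{proof}
The map $a$ is the comparison $K(\cC)\otimes X_+\to K(\cC\otimes X)$ for $\cC=\Perf(\tS)$ and $X=B\ell\simeq S^1$. It is natural in $\cC$ and $X$, so it is equivariant for $G\times\mathrm{Aut}(S^1)\simeq G\times O(2)$. Since $\Gamma_\ell$ acts on $\cC$ through $G$, the action of $\Gamma_\ell/\ell$ factors through $G\times O(2)$. It suffices to find a $(G\times O(2))$-equivariant retraction of $a$.

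The subgroup $O(1)$ acts on $T_\ell$ by inversion, and this action extends to $\PP^1_{\tS}$. Consider the localization sequence for $\{0,\infty\}\subset\PP^1_{\tS}$. Pushing forward to $\tS$ gives a $(G\times O(1))$-equivariant residue map
\[
r\colon K(T_\ell)\longrightarrow D:=\cofib\big(K(\tS)\oplus K(\tS)\xrightarrow{+}K(\tS)\big),
\]
where $D\simeq\Sigma K(\tS)$ after forgetting the action. By adjunction, $r$ gives a $(G\times O(2))$-equivariant map $\tilde r$ to the spectrum coinduced from $D$. The underlying spectrum of the target is $\mathrm{map}(S^1_+,D)\simeq D\oplus\Omega D$.

Let $t$ be the coordinate and $z\in K_*(\tS)$. We have $r(z)=0$ and $r(z\cdot\{t\})=\pm z$. The two components of $\tilde r$ are $r$ and the composite of $r$ with the action of the fundamental class of $S^1$, and that class sends $z$ to $z\cdot\{t\}$. So on homotopy groups, $\tilde r\circ a$ is given by a triangular matrix with invertible diagonal entries. It is thus an equivalence, and $(\tilde ra)^{-1}\tilde r$ is the required retraction.
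\end{proof}

\begin{thm}\label{thm:spectra}
Let $S$ be a quasi-compact quasi-separated scheme, and let $T$ be the torus given by a $G$-Galois cover of $S$ and a $G$-lattice $\Lambda$. The assembly map \eqref{eq:alpha} is split injective, and
\[
K(T)\simeq(\fT_+\otimes K_G(S))^G\ \oplus\ \bigoplus_{[\ell]}\Nil(\ell)_{h(\Gamma_\ell/\ell)},
\]
where $[\ell]$ runs over the $G$-orbits of lines in $\Lambda$.
\end{thm}
\begin{proof}
The map $\Nil(\ell)_{h(\Lambda/\ell)}\to C_0$ is $G_\ell$-equivariant. Inducing up to $G$ and summing over orbits gives a $G$-equivariant map
\[
\bigoplus_{[\ell]}\Ind_{G_\ell}^G\Nil(\ell)_{h(\Lambda/\ell)}\longrightarrow C_0,
\]
which is an equivalence by Theorem \ref{thm:QD}. By Proposition \ref{prop:borel} we obtain $C\simeq\bigoplus_{[\ell]}\Nil(\ell)_{h(\Gamma_\ell/\ell)}$. Lemma \ref{lem:split} gives maps
\[
\Nil(\ell)_{h(\Gamma_\ell/\ell)}\longrightarrow K(T_\ell)_{h(\Gamma_\ell/\ell)}\longrightarrow K(T)
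\]
that lift the inclusions of the summands of $C$. Together they form a section of $K(T)\to C$.
\end{proof}

\subsection{The Nil groups}\label{ssec:groups}

Now let $S=\Spec R$ and $\tS=\Spec\tR$. For $\lambda\in\Lambda$, write $\{\lambda\}\in K_1(\ZZ[\Lambda])$ for the class of the corresponding unit. These symbols are additive in $\lambda$, they anticommute, and $\{\lambda\}^2=\{-1\}\{\lambda\}$, where $\{-1\}\in K_1(\ZZ)$. A primitive vector $v$ defines a ring map $\tR[t]\to\tR[\Lambda]$, and hence a map $v_*\colon NK_*(\tR)\to K_*(\tR[\Lambda])$.

\begin{lem}\label{lem:d}
Multiplication by $\{v\}$ preserves the image of $v_*$.
\end{lem}
\begin{proof}
It suffices to treat $\Lambda=\ZZ$ and $v=1$. Regard $K_*(\tR[t])$ as a subgroup of $K_*(\tR[t^{\pm1}])$. It is the kernel of the boundary map $\partial$ to $K$-theory with support at the origin. Let $i$ be the inclusion of the origin. For $y\in K_*(\tR[t])$ we have $\partial(y\{t\})=\pm i_*i^*y$. The map $i_*$ to $K$-theory with support is split injective, by pushforward to $\tR$. So $\partial(y\{t\})=0$ if and only if $y\in NK_*(\tR)$.

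Let $z\in NK_*(\tR)$. Then $y=z\{t\}$ lies in $K_*(\tR[t])$. Moreover $y\{t\}=z\{-1\}\{t\}$ has zero boundary, since $z\{-1\}\in NK_*(\tR)$. Hence $y\in NK_*(\tR)$.
\end{proof}

Let $F_i(v)\subset K_*(\tR[\Lambda])$ be the span of the products $v_*(z)\{\lambda_1\}\cdots\{\lambda_m\}$ with $m\le i$, and let $N(v)=\bigcup_iF_i(v)$. These subgroups involve no choices, so $g\in G$ maps $F_i(v)$ onto $F_i(gv)$.

\begin{prop}\label{prop:rays}
The map $\bigoplus_vN_q(v)\to\pi_qC_0$, summed over all primitive vectors, is an isomorphism of $G$-modules. As a $G_v$-module,
\[
N_q(v)\cong\bigoplus_{i=0}^{n-1}NK_{q-i}(\tR)\otimes\textstyle\bigwedge^i(\Lambda/\ZZ v).
\]
\end{prop}
\begin{proof}
For each line $\ell$ choose a complement in $\Lambda$, with basis $\mu_1,\dots,\mu_{n-1}$. The complement acts trivially on $\Nil(\ell)$, so $\Nil(\ell)_{h(\Lambda/\ell)}\simeq\Nil(\ell)\otimes(S^1)^{n-1}_+$. The cell of $(S^1)^{n-1}$ indexed by $J\subset\{1,\dots,n-1\}$ contributes multiplication by $\{\mu\}_J=\prod_{m\in J}\{\mu_m\}$. Thus Theorem \ref{thm:QD} says that
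\begin{equation}\label{eq:basis}
\bigoplus_v\bigoplus_JNK_{q-|J|}(\tR)\longrightarrow\pi_qC_0,\qquad z\mapsto v_*(z)\{\mu\}_J,
\end{equation}
is an isomorphism.

By Lemma \ref{lem:d} and the relations between symbols, $F_i(v)$ is spanned by the elements $v_*(z)\{\mu\}_J$ with $|J|\le i$. This proves the first claim. The same relations show that
\[
NK_{*-i}(\tR)\otimes\textstyle\bigwedge^i(\Lambda/\ZZ v)\longrightarrow F_i(v)/F_{i-1}(v),\qquad z\otimes\lambda_1\wedge\dots\wedge\lambda_i\mapsto v_*(z)\{\lambda_1\}\cdots\{\lambda_i\},
\]
is well defined. It is $G_v$-equivariant. By \eqref{eq:basis} it is bijective, and the projection $F_i(v)\to F_i(v)/F_{i-1}(v)$ has an additive section $s$.

The quotient is weakly projective over $G_v$, by Lemma \ref{lem:witt} for $\tR^{G_v}\to\tR$. If $\theta$ witnesses this, then $\sum_{g\in G_v}gs\theta g^{-1}$ is an equivariant section. So the filtration splits equivariantly.
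\end{proof}

\begin{thm}\label{thm:groups}
For every $q\in\ZZ$, the assembly map $H^G_q(\fT;K_G(R))\to K_q(T)$ is split injective, with cokernel
\[
\bigoplus_{[v]}\ \bigoplus_{i=0}^{n-1}\Big(NK_{q-i}(\tR)\otimes\textstyle\bigwedge^i(\Lambda/\ZZ v)\Big)^{G_v}.
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:spectra} and Proposition \ref{prop:borel}, the map is split injective with cokernel $\pi_q((C_0)_{hG})$. By Proposition \ref{prop:rays} we have $\pi_qC_0\cong\bigoplus_{[v]}\Ind_{G_v}^GN_q(v)$, and each $N_q(v)$ is weakly projective over $G_v$. So the homotopy orbit spectral sequence is concentrated in homological degree zero, and
\[
\pi_q((C_0)_{hG})\cong\bigoplus_{[v]}N_q(v)_{G_v}\cong\bigoplus_{[v]}N_q(v)^{G_v}.\qedhere
\]
\end{proof}

\begin{rem}
The decomposition of the cokernel by orbits $[v]$ is canonical, and so is the filtration by $i$. The splitting of that filtration depends on choices. Lemma \ref{lem:witt} requires an affine base, so over a general scheme we obtain only the statement about spectra in Theorem \ref{thm:spectra}. We do not describe the products of Nil classes.
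\end{rem}

\subsection{Applications}\label{ssec:app}

\begin{cor}\label{cor:criterion}
Suppose that $G$ acts faithfully on $\Lambda\ne0$. Then $H^G_*(\fT;K_G(R))\to K_*(T)$ is bijective if and only if $NK_*(\tR)=0$.
\end{cor}
\begin{proof}
The condition is sufficient by Theorem \ref{thm:groups}. Conversely, each $g\ne1$ fixes a sublattice of smaller rank, so some primitive vector has trivial stabilizer. For this vector, the term with $i=0$ is $NK_q(\tR)$.
\end{proof}

\begin{ex}
Let $T$ be the norm one torus of a quadratic \'etale extension $R\to\tR$. Then $\Lambda=\ZZ$ with the sign action, and the primitive vectors form one free orbit. The mirror is a circle with two fixed points and one free orbit of edges. Hence
\[
K_q(T)\cong K_q(R)\oplus\pi_q\cofib\big(K(\tR)\xrightarrow{\ \tr\ }K(R)\big)\oplus NK_q(\tR).
\]
Over a field the last term vanishes, and we recover Swan's formula as presented in \cite[\S5.3]{BCJR}.
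\end{ex}

Finally we determine the range of the Fourier equivalence among algebraic groups. For a commutative group scheme $\bG$, the shifted Cartier dual $\bG^\vee=\iHom(\bG,B\Gm)$ is the stack of commutative extensions of $\bG$ by $\Gm$. The universal extension is a biextension of $(\bG^\vee,\bG)$.

\begin{cor}\label{cor:groups}
Let $\bG$ be a smooth commutative group scheme of finite type over a perfect field $F$. Then $\cF\colon\KGL[\bG^\vee]\to\KGL^\bG$ is an equivalence if and only if $\bG$ is connected.
\end{cor}
\begin{proof}
Suppose that $\bG$ is connected. Since $F$ is perfect, $\bG$ is an extension of a semi-abelian variety $Q'$ by a split unipotent group. So $\bG\to Q'$ is a tower of $\mathbb G_a$-torsors, and $\KGL^{Q'}\simeq\KGL^\bG$. For smooth $U$ and all $m$, pullback identifies the Picard groupoids of $U\times Q'^m$ and $U\times\bG^m$. A commutative extension by $\Gm$ is a line bundle on the group with an isomorphism over its square, subject to conditions over its square and cube. Hence $\bG^\vee\simeq Q'^\vee$ on $\Sm_F$.

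Write $Q'$ as an extension of $A'$ by $T$. An extension of $Q'$ by $\Gm$ splits locally over $T$, and the splittings form a $\Lambda$-torsor. An extension together with such a splitting is a point of $A$, by the Barsotti--Weil formula. So $Q'^\vee$ is the dual $1$-motive $[A/\Lambda]$, and Theorem \ref{thm:fourier} applies.

Now suppose that $\bG$ is not connected. The group $\bG^0(\bar F)$ is divisible in characteristic zero. In positive characteristic it is an extension of a divisible group by a torsion group. So every component of $\bG_{\bar F}$ contains a torsion point. After a finite extension of $F$, we may choose $g\in\bG(F)\setminus\bG^0(F)$ of finite order $m$. The map $g^*-0^*\colon\KGL^\bG\to\KGL$ is split surjective, with section given by the idempotent of the component of $g$. Its composite with $\cF$ is the class $[L]-1\in\KGL^0(\bG^\vee)$, where $L$ is a line bundle with $L^{\otimes m}$ trivial.

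We have $\KGL_\QQ^0(B\Gm)=\QQ[[z]]$, where $1+z$ is the class of the universal line bundle. In this ring, $z$ is a unit multiple of $(1+z)^m-1$. Pulling back along $L$ shows that $[L]-1$ vanishes in $\KGL^0_\QQ(\bG^\vee)$. If $\cF$ were an equivalence, the map $\KGL\to\KGL_\QQ$ would therefore be zero, which is false.
\end{proof}

\begin{thebibliography}{BCJR25}
\bibitem[BCJR25]{BCJR} Q.~Bai, S.~Carmeli, B.~Juran and F.~Riedel, \emph{On the $K$-theory of algebraic tori}, arXiv:2507.12954.
\bibitem[Bar03]{Bar} A.~Bartels, \emph{On the domain of the assembly map in algebraic $K$-theory}, Algebr. Geom. Topol. 3 (2003).
\bibitem[BL06]{BL} A.~Bartels and W.~L\"uck, \emph{Isomorphism conjecture for homotopy $K$-theory and groups acting on trees}, J. Pure Appl. Algebra 205 (2006).
\bibitem[BKW21]{BKW} U.~Bunke, D.~Kasprowski and C.~Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, arXiv:2111.02490.
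\bibitem[CHS05]{CHS} J.-L.~Colliot-Th\'el\`ene, D.~Harari and A.~Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005).
\bibitem[Dav08]{Dav} J.~F.~Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, arXiv:0803.1641.
\bibitem[DL98]{DL} J.~F.~Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998).
\bibitem[Del74]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[Hoy20]{Hoy} M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. 25 (2020).
\bibitem[vdK86]{vdK} W.~van der Kallen, \emph{Descent for the $K$-theory of polynomial rings}, Math. Z. 191 (1986).
\bibitem[KR24]{KR} A.~A.~Khan and C.~Ravi, \emph{Generalized cohomology theories for algebraic stacks}, Adv. Math. 458 (2024).
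\bibitem[Lau96]{Lau} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.
\bibitem[LS16]{LS} W.~L\"uck and W.~Steimle, \emph{Splitting the relative assembly map, Nil-terms and involutions}, Ann. $K$-Theory 1 (2016).
\bibitem[MP97]{MP} A.~S.~Merkurjev and I.~A.~Panin, \emph{$K$-theory of algebraic tori and toric varieties}, $K$-Theory 12 (1997).
\bibitem[Muk87]{Muk} S.~Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[Qui12]{Qui} F.~Quinn, \emph{Algebraic $K$-theory over virtually abelian groups}, J. Pure Appl. Algebra 216 (2012).
\bibitem[Ray94]{Ray} M.~Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).
\bibitem[Sti82]{Sti} J.~Stienstra, \emph{Operations in the higher $K$-theory of endomorphisms}, in Current Trends in Algebraic Topology, CMS Conf. Proc. 2 (1982).
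\bibitem[TT90]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Progr. Math. 88 (1990).
\bibitem[Wei81]{Wei} C.~A.~Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, in Algebraic $K$-theory, Evanston 1980, Lecture Notes in Math. 854 (1981).
\end{thebibliography}

\end{document}
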